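\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}

\begin{document}

\title{A linearly stable exact black hole with scalar hair\\ in a subclass of Horndeski theories of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we look for static hairy black holes in Horndeski models with no coupling between the scalar field and the curvature. We give a cubic Galileon model, with analytic couplings and a healthy Minkowski vacuum, which has an asymptotically flat black hole in closed form. Its scalar field is proportional to $1/r$ and is regular across the horizon. For small values of one parameter, we prove that the black hole is linearly stable in every multipole, metric perturbations included. Hence a Gauss-Bonnet term is not needed for stable static hair. The solution lies in a family of stable solutions of the same model, whose integration constant is the energy derived from the Euclidean action. We also find a necessary condition for stable hair which involves only the metric, and stable black holes whose area exceeds that of the Schwarzschild black hole of equal mass.
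\end{abstract}

\section{Introduction}

The simplest way to extend General Relativity (GR) is to add a scalar field, and Horndeski's theories~\cite{Horn} are the most general ones in which the field equations remain of second order. Black holes (BHs) can distinguish such theories from GR if they carry scalar hair. To be of physical interest, the hair must be regular and stable.

For Static Spherically Symmetric (SSS) solutions, existence is already restricted by no-hair theorems~\cite{HN}. Babichev, Charmousis and Leh\'ebel~\cite{BCL} evaded them with a coupling $G_4\supset\sqrt{-X}$ and found the exact metric function $1-M/r-\alpha^2/r^2$. Sebastiani~\cite{Seb} rederived this solution and showed with the Euclidean action that its energy is $4\pi M$ (see Ref.~\cite{MM} for the first law in general Horndeski models). However, its scalar field does not extend as a real field through the horizon, and the Lagrangian is singular in the vacuum.

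Later, the perturbation theory of Refs.~\cite{KMS1,KMS2} showed that this BH has a ghost or gradient instability, as do generic solutions with $X\neq0$ on the horizon~\cite{MTT1,MTT2}. Instabilities also affect the exact asymptotically flat BHs of four-dimensional Einstein-Gauss-Bonnet gravity~\cite{Tsu} and those with a minimally coupled scalar studied in Ref.~\cite{AD}. Minamitsuji, Takahashi and Tsujikawa~\cite{MTT2} surveyed the full Horndeski class at small coupling, and found static hair free of ghost and gradient instabilities only in the presence of a Gauss-Bonnet term. Recent work confirms this picture~\cite{DT,GLPV}, but leaves open the branches that are not perturbatively connected with a constant field~\cite{DT}. Time-dependent cosmological hair~\cite{SN} is a separate problem.

Our aim is to obtain an exact BH, together with its thermodynamics, which has none of these defects. We work with kinetic gravity braiding~\cite{KGB}, where gravitational waves travel at the speed of light. We go beyond the ghost and gradient conditions and prove that the energy of the perturbations is positive in all multipoles. To our knowledge, this is the first asymptotically flat Horndeski BH with static hair which is both known in closed form and proved to be linearly stable. It is also, as far as we know, the first stable one without a Gauss-Bonnet coupling.

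We borrow three tools: the reconstruction of the couplings from the solution~\cite{inverse}, the radial decomposition in unitary gauge~\cite{EFT}, and the $S$-deformation of the energy~\cite{IK}. The quadratic action of Horndeski gravity is known~\cite{KMS2}, but we rederive the part we need in variables suited to the proof.

Section {\bf 2} contains the field equations and the energy of the perturbations. In Section {\bf 3} we give the exact solution and prove its stability. In Section {\bf 4} we vary the mass and compute the Euclidean action. Section {\bf 5} deals with other solutions, and Section {\bf 6} collects our conclusions.

Our units are $k_{\mathrm B}=c=\hbar=8\pi G=1$.

\section{Model and formalism}

We consider the action
\begin{equation}
I=\int d^4x\sqrt{-g}\left[\frac R2+P(\phi,X)-G_3(\phi,X)\Box\phi\right],\qquad X=-\frac12\partial_\mu\phi\,\partial^\mu\phi\,,\label{action}
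\end{equation}
and SSS configurations
\begin{equation}
ds^2=-A(r)dt^2+\frac{dr^2}{A(r)}+\rho(r)^2d\Omega^2\,,\qquad\phi=\phi(r)\,,\qquad\phi'\neq0\,.
\end{equation}
Primes and dots denote derivatives with respect to $r$ and $t$. Let $N^\mu$ be the outward unit normal to the surfaces of constant $\phi$, let $K_{ab}$ be their extrinsic curvature, and put $s=N^\mu\partial_\mu\phi$. On the background, $s=\sqrt A\,\phi'$ and $K=\sqrt A\,(A'/2A+2\rho'/\rho)$.

The stress tensor obeys $T^t{}_t=T^\theta{}_\theta$ for all $P$ and $G_3$. The corresponding field equation is
\begin{equation}
x'=1\,,\qquad x:=A\rho\rho'-\frac12\rho^2A'=-\frac{\rho^4}{2}\left(\frac{A}{\rho^2}\right)'.\label{E1}
\end{equation}
Our main model has the form
\begin{equation}
P=k(\phi)X-V(\phi)\,,\qquad G_3=h(\phi)X\,.\label{model}
\end{equation}
Its other two metric equations are
\begin{align}
-\frac{2\rho''}{\rho}&=\phi'^2\left[k+A\left(h_\phi\phi'^2+h\phi''-2h\phi'\frac{\rho'}{\rho}\right)\right],\label{E2}\\
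\frac{\rho\rho'A'+A\rho'^2-1}{\rho^2}&=-V+\frac{s^2}{2}\left(k+h_\phi s^2-2hsK\right),\label{E3}
\end{align}
and its scalar equation is
\begin{equation}
(k+2h_\phi s^2-2hsK)\sqrt A\,s'+ksK+\frac{k_\phi s^2}{2}+\frac{h_{\phi\phi}s^4}{2}-hs^2\,\frac{3(A\rho\rho')'-1}{\rho^2}=V_\phi\,.\label{E4}
\end{equation}
By the Bianchi identity, (\ref{E4}) follows from (\ref{E1}), (\ref{E2}) and (\ref{E3}). Conversely, (\ref{E1}), (\ref{E2}) and (\ref{E4}) imply that the two sides of (\ref{E3}) differ by a constant.

We now perturb a solution of the general theory (\ref{action}). For a multipole $\ell$ we put
\begin{equation}
j=\frac{\ell(\ell+1)}2\,,\qquad n=j-1\,,\qquad a=A\rho^2\,,\qquad w=\frac{\rho^2}{A}\,,
\end{equation}
so that $w'/w=2x/a$.

The odd-parity sector does not involve $P$ and $G_3$. Write $\delta g_{tI}$ and $\delta g_{rI}$ as $\rho^2o_t$ and $\rho^2o_r$ times the odd vector harmonic, where $I$ is an angular index. Up to a positive factor, the Lagrangian is~\cite{KMS1}
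\begin{equation}
\rho^4(\dot o_r-o_t')^2+2n\rho^2\left(o_t^2/A-Ao_r^2\right).
\end{equation}
For $\ell\geq2$ this is a two-dimensional Proca field. Its energy density is $\rho^4(\dot o_r-o_t')^2+2n\rho^2(o_t^2/A+Ao_r^2)$, which is positive. The odd dipole only adds a stationary rotation.

For the even-parity sector, define
\begin{equation}
\mathcal B=\int_0^sG_3\,ds\,,\qquad F_2=P+s\mathcal B_\phi\,,\qquad F_3=\mathcal B-sG_3\,.
\end{equation}
Up to a divergence, the Lagrangian in (\ref{action}) equals $\frac12({}^{(3)}\!R+K^2-K_{ab}K^{ab})+F_2+F_3K$. The result will be expressed through the background functions
\begin{gather}
\frac1D=\frac{\rho'}{\rho}+\frac12A\phi'^3G_{3X}\,,\qquad b=D\frac{\rho'}{\rho}-1\,,\qquad Z_t=D'-1\,,\qquad Z_\Omega=Z_t-\frac{2xDb}{a}\,,\nonumber\\
Z_r=3b^2-\frac12D^2\phi'^2\left(F_{2ss}+KF_{3ss}\right),\qquad W=-Z_t+\frac{x^2}{a}(4b-Z_t)\,.\label{Z}
\end{gather}
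For the model (\ref{model}), $F_{2ss}+KF_{3ss}=-(k+2h_\phi s^2-2hsK)$. On a regular horizon, Eq.~(\ref{E2}) gives
\begin{equation}
b=0\,,\qquad Z_t=Z_r=\tfrac12D^2\phi'^2(k-hA'\phi')\,.\label{hor}
\end{equation}
The same holds in the general theory, with $k\to P_X-2G_{3\phi}$ and $h\to G_{3X}$.

We use the gauge freedom to remove $\delta\phi$, $\delta g_{tI}$ and the traceless part of $\delta g_{IJ}$. Then
\begin{equation}
ds^2=\frac{L^2}{A}dr^2-Ae^{2\nu}(dt+\eta\,dr)^2+\rho^2e^{2\zeta}\,\Omega_{IJ}(dy^I+\nabla^I\xi\,dr)(dy^J+\nabla^J\xi\,dr)\,,
\end{equation}
where $L=1+D\psi$, and $\Omega_{IJ}$ and $\nabla_I$ refer to the unit sphere. We have $K^t{}_t=\sqrt A\,(A'/2A+\kappa_t)/L$ and $K^I{}_I=2\sqrt A\,\kappa/L$, with
\begin{equation}
\kappa_t=\nu'-\dot\eta-\eta\dot\nu-\nabla\xi\cdot\nabla\nu\,,\qquad
\kappa=\frac{\rho'}{\rho}+\zeta'-\frac12\nabla^2\xi-\eta\dot\zeta-\nabla\xi\cdot\nabla\zeta\,.
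\end{equation}
These components and $F_2$ contribute $e^{\nu+2\zeta}(\kappa_t\Upsilon+\Pi)$ to the Lagrangian density, where
\begin{equation}
\Upsilon=\rho^2\left(\frac{2A\kappa}{L}+\sqrt A\,F_3\right),\qquad
\Pi=\frac{A'}{2A}\Upsilon+\rho^2\left(\frac{A\kappa^2}{L}+2\sqrt A\,F_3\kappa+LF_2\right),
\end{equation}
and $F_{2,3}$ are evaluated at $s=\sqrt A\,\phi'/L$. By adding a divergence $\nabla_\mu(C(\phi)N^\mu)$ we can make $\Upsilon$ vanish on the background. The field equations then give $\Pi=\Pi_L=-1$ there, and differentiation gives
\begin{gather}
\Upsilon_\kappa=\Pi_{\kappa\kappa}=2a\,,\qquad\Upsilon_L=-\frac{2a}{D}\,,\qquad\Pi_\kappa=-2x\,,\nonumber\\
\Pi_{\kappa L}=2x-\frac{4a}{D}\,,\qquad\frac{D^2}{2}\Pi_{LL}=a(3-Z_r)-2xD\,.
\end{gather}
To second order, the intrinsic curvature contributes
\[
L\left[e^\nu(1-\nabla^2\zeta)-\nabla^2e^\nu\right]-w\left(\dot\zeta^2+2D\dot\zeta\dot\psi\right).
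\]
For a normalized real harmonic, the remaining components of $K_{ab}$ contribute $\frac j2(A\eta-\rho^2\dot\xi)^2-jna\xi^2$. Put $\Theta=\zeta'+j\xi$ and
\begin{equation}
m=a(\Theta-\psi)+x\zeta\,.\label{m}
\end{equation}
Up to total derivatives, the second-order terms add up to
\begin{align}
\mathcal L_2&=2\eta\dot m-2\nu\left[m'-j(D\psi+\zeta-x\xi)\right]+\frac j2(A\eta-\rho^2\dot\xi)^2-w(\dot\zeta^2+2D\dot\zeta\dot\psi)-\mathcal V\,,\label{L2}\\
\mathcal V&=aZ_r\psi^2-(\Theta-\psi)\left[a(\Theta-3\psi)+2xD\psi\right]-2nD\zeta\psi+jna\xi^2\,.
\end{align}

Let $\ell\geq1$ and suppose that $\Lambda:=jD-x>0$, as will be the case below. Define $\chi=a(\Theta-\psi)/\Lambda$ and $v=(\chi-\zeta)/j$, so that $m=j(D\chi-xv)$. The definition of $\chi$ and the constraint imposed by $\nu$ are two algebraic equations for $\psi$ and $\xi$, with determinant $\Lambda$. Their solution is
\begin{equation}
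\psi=\chi'+\frac xa\chi+j\Xi\,,\qquad\xi=v'+\Xi+\frac Da\chi\,,\qquad\Xi:=\frac{Z_t\chi+nv}{\Lambda}\,.\label{sol}
\end{equation}
After we eliminate the auxiliary field $\eta$, the terms with time derivatives are
\begin{equation}
w\left[2\dot\xi\dot m-\frac{2\dot m^2}{ja}-\dot\zeta^2-2D\dot\zeta\dot\psi\right]
=w\left(Z_t\dot\chi^2+jn\dot v^2\right)+\left[w(2jD\dot\chi\dot v-D\dot\chi^2-jx\dot v^2)\right]'.\label{kin}
\end{equation}
With $\Gamma=D-x-xD\Lambda/a$, the potential term becomes
\[
\mathcal V=aZ_r\psi^2+jna(v'+\Xi)^2+2\Gamma\chi\psi+2jnD\left[v\psi+\chi(v'+\Xi)\right]+\frac{jnD^2-\Lambda^2}{a}\chi^2\,.
\]
We subtract $(\Gamma\chi^2+2jnD\chi v)'$. Outside the first two squares, the terms containing $\Xi$ then sum to $2j\Xi\,[\Lambda(1-xD/a)\chi+(\Lambda+x)nv]$. We insert $\Lambda\Xi=Z_t\chi+nv$. The explicit $\chi v$ terms cancel because $D'=1+Z_t$, and the $\chi^2$ terms simplify through $a'=4a(1+b)/D-2x$. Up to a total derivative, we are left with
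\begin{equation}
\mathcal V=aZ_r\psi^2+W\chi^2+jna(v'+\Xi)^2+2j\left(Z_\Omega\chi^2+n^2v^2+nxv\,\Xi\right).\label{pot}
\end{equation}

For $\ell=1$ the variable $v$ is a residual gauge mode and drops out. For $\ell=0$ the multipliers $\eta$ and $\nu$ force $m$ to be constant. We show in Section {\bf 4} that this constant is a change of mass, so here we set $m=0$. Then $\chi=\zeta$ and $\psi=\chi'+x\chi/a$, and the right-hand sides of (\ref{kin}) and (\ref{pot}) apply with $j=0$. As a check, in vacuum GR we have $D=r$, the field $\chi$ disappears, and $rv$ obeys Zerilli's equation~\cite{Zer}.

Finally, for any smooth function $\Sigma(r)$ we may subtract $(\Sigma\chi^2)'$ and complete the square. The conserved energy takes the form
\begin{equation}
\mathcal E=\int dr\left[w\left(Z_t\dot\chi^2+jn\dot v^2\right)+aZ_r\left(\psi-\frac{\Sigma\chi}{aZ_r}\right)^2+jna(v'+\Xi)^2+\mathcal N\chi^2+2j\mathcal Q\right],\label{energy}
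\end{equation}
where
\begin{equation}
\mathcal N=W-w\left(\frac\Sigma w\right)'-\frac{\Sigma^2}{aZ_r}\,,\qquad
\mathcal Q=Z_\Omega\chi^2+n^2v^2+\frac{(\Sigma\chi+xnv)(Z_t\chi+nv)}{\Lambda}\,.\label{NQ}
\end{equation}
We therefore need a solution and a function $\Sigma$ for which $Z_t$, $Z_r$, $\mathcal N$ and $\mathcal Q$ are positive.

\section{An exact black hole solution and its stability}

The model contains one length, which we set to one, and a parameter $\epsilon>0$. Introduce the polynomials
\begin{equation}
q(u)=u^2+\frac23u^3+\frac56u^4+90u^8-80u^9\,,\qquad Q(u)=1+\epsilon q+\epsilon^2q^2\geq\frac34\,,\label{q}
\end{equation}
and the rational functions
\begin{equation}
\mathcal A(u)=\frac{1}{u^2Q(u)}\int_0^uy\,(2-3y)\,Q(y)^2\,dy\,,\qquad H(u)=1+\frac{uQ_u}{2Q}\,.
\end{equation}
With $Q$, $\mathcal A$ and $H$ evaluated at $\phi$, we choose the couplings in (\ref{model}) as
\begin{align}
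h&=720\,\epsilon\,\phi^3\,,\nonumber\\
k&=\frac{2}{\phi^2}\left[(\phi H)_\phi-H^2\right]-720\,\epsilon\,\phi^6\mathcal A\,(5+2H)\,,\label{couplings}\\
V&=\phi^2\left[Q+(2-3\phi)QH-3\mathcal AH^2\right]+\frac{\phi^4\mathcal A}{2}\left\{k+720\,\epsilon\,\phi^6\left[3\mathcal A+6\mathcal AH-(2-3\phi)Q\right]\right\}.\nonumber
\end{align}
Their only denominators are powers of $Q$, so the Lagrangian is analytic for all real $\phi$ and $X$. To first order in $\epsilon$,
\begin{equation}
\frac k\epsilon=2+4\phi+10\phi^2-720\phi^7\,,\qquad
\frac V\epsilon=\frac23\phi^6-\frac{20}{7}\phi^7+1512\phi^{10}-\frac{36360}{11}\phi^{11}+1800\phi^{12}\,.
\end{equation}
The relations $k(0)=2\epsilon$ and $V=O(\phi^6)$ are exact. Thus Minkowski space with $\phi=0$ is a vacuum with an ordinary massless scalar, and for small $\epsilon$ it is a strict local minimum of the potential.

The model has the exact solution
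\begin{equation}
ds^2=-\mathcal A(u)\,dt^2+\frac{dr^2}{\mathcal A(u)}+\frac{r^2}{Q(u)}\,d\Omega^2\,,\qquad\phi=u:=\frac1r\,.\label{BH}
\end{equation}
Indeed, the definition of $\mathcal A$ is Eq.~(\ref{E1}) with $x=r-3/2$. Since $\rho'/\rho=uH$, the expressions for $k$ and $V$ are Eqs.~(\ref{E2}) and (\ref{E3}).

At infinity, $A=1-1/r+O(r^{-2})$ and $\rho=r+O(r^{-1})$. The integral in $\mathcal A$ increases up to $u=2/3$ and then decreases monotonically to $-\infty$. Hence there is exactly one horizon $r_H=1/u_H$, and it is nondegenerate. The geometry and the field extend analytically through it, with $X(r_H)=0$.

We now prove stability for small $\epsilon$. In this regime $u_H=1+O(\epsilon)$ and
\begin{equation}
D=r-\epsilon\left(u+u^2+\tfrac53u^3\right)+O(\epsilon^2u^3)\,.
\end{equation}
In particular $\Lambda\geq D-x=3/2+O(\epsilon)$ for $\ell\geq1$. Put $f=1-u$. The functions $b/A$, $Z_t$, $Z_r$ and $Z_\Omega$, divided by $\epsilon u^2$, are analytic in $(u,\epsilon)$ near the segment $0\leq u\leq1$, $\epsilon=0$. By (\ref{Z}), their values on this segment are $360u^6$ and
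\begin{equation}
z_t=1+2u+5u^2\,,\qquad z_r=z_t+3600fu^6\,,\qquad z_\Omega=z_t-360(2-3u)u^6\,.
\end{equation}
The functions $z_t$ and $z_r$ are clearly positive. So is $z_\Omega$, because $z_\Omega(0)=1$, $z_t\geq(2+2\sqrt5)u$, and
\[
360(2-3u)u^5\leq120\,(5/9)^5<6.4<2+2\sqrt5\,.
\]
Thus there are no ghost or gradient instabilities. It remains to control the term $W$, which is negative in part of the exterior. Define
\begin{gather}
\gamma=\left[f+\tfrac14(2-3u)^2\right]z_t=2+\tfrac14u^2f\,(17-45u)\,,\label{gamma}\\
Y=\int_0^uu^2\left[\gamma+2-c_0(2-3u)^2fu^6\right]du\,,\qquad c_0=\frac{16731}{49}<360\,.\label{Y}
\end{gather}
We have $\int_0^1u^2(\gamma+2)\,du=169/140$ and $\int_0^1(2-3u)^2fu^8du=7/1980$, so $Y(1)=0$. Therefore $\sigma=Y/(u^3f)$ is a polynomial, with $\sigma(1)=-4$. We claim that
\begin{equation}
\sigma^2<2z_r\qquad\text{for}\quad0\leq u<1\,.\label{key}
\end{equation}

First we bound $Y$. By (\ref{gamma}), $0<\gamma\leq2.1$ on $[0,1]$, and $\gamma\leq2$ for $u\geq17/45$. Hence $Y\leq4.1\,u^3/3$. The quantity $c_0(2-3u)^2fu^6$ is at most $360/256$ on $[0,2/3]$ and at most $120\,(0.4)^2(0.8)^6<6$ on $[2/3,0.8]$. This gives $Y\geq-4u^3/3$ on $[0,0.8]$. On $[0.8,1]$, integration from $u=1$ gives $Y\geq-4(1-u^3)/3\geq-4u^3/3$. Consequently, on all of $[0,1]$,
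\[
f^2\sigma^2\leq(4.1/3)^2<2\,.
\]

Next, we have
\[
f^2z_r=1+u^2\left(2-8u+5u^2+3600f^3u^4\right).
\]
The quadratic $2-8u+5u^2$ is positive on $[0,1/4]$ and never smaller than $-1.2$. The function $3600f^3u^4$ is log-concave and exceeds $1.3$ at $u=1/4$ and at $u=0.92$. Thus $f^2z_r\geq1$ on $[0,0.92]$, which proves (\ref{key}) on that interval.

On $[0.92,1)$, integration from $u=1$ gives $-4f\leq Y\leq180f^2$. Using $f\leq0.08$, Bernoulli's inequality and $7200u^{12}>2640$, we find
\[
u^6\sigma^2\leq\max(16,\,2592f)<(16-120f)+2640f\leq2u^6z_t+7200fu^{12}=2u^6z_r\,.
\]
This completes the proof of (\ref{key}).

We now choose
\begin{equation}
\Sigma=xZ_t+\epsilon\,uA\,\frac{\sigma-(1-3u/2)z_t}{f}\,.\label{Sigma}
\end{equation}
The last fraction is a polynomial, and $\Sigma/\epsilon\to u\sigma$ as $\epsilon\to0$. To examine the horizon, we rewrite $\mathcal N$ as
\begin{equation}
\mathcal N=-Z_t-\Sigma'+\frac1a\left[4x^2b-\frac{(\Sigma-xZ_t)^2}{Z_t}+\Sigma^2\,\frac{Z_r-Z_t}{Z_rZ_t}\right].
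\end{equation}
By (\ref{hor}) and (\ref{Sigma}), the bracket vanishes where $A=0$. Hence $\mathcal N/(\epsilon u^2)$ is also analytic near the whole segment, endpoints included. On the segment, (\ref{NQ}) and (\ref{Y}) give
\begin{equation}
\frac{\mathcal N}{\epsilon u^2}=\frac1f\left[360(2-3u)^2fu^6-\gamma+\frac{Y_u}{u^2}-\frac{\sigma^2}{z_r}\right]
=(360-c_0)(2-3u)^2u^6+\frac{2z_r-\sigma^2}{fz_r}\,.\label{N0}
\end{equation}
By (\ref{key}) this is positive on $[0,1)$, and at $u=1$ it is at least $360-c_0$. By compactness there are $c_1,\epsilon_0>0$ such that
\begin{equation}
Z_t,\ Z_r,\ Z_\Omega,\ \mathcal N\ \geq\ c_1\epsilon u^2\qquad\text{for}\quad r\geq r_H\,,\quad0<\epsilon<\epsilon_0\,.\label{bounds}
\end{equation}

The last term to check is $\mathcal Q$, which mixes the scalar and the gravitational modes. For $\ell=1$ it equals $[Z_\Omega+O(\epsilon^2u^3)]\chi^2$. For $\ell\geq2$ we have $\Lambda\geq2D$. Then, uniformly in $\ell$, the coefficient of $\chi^2$ is $Z_\Omega+O(\epsilon^2u^4)$, that of $(nv)^2$ is $jD/\Lambda\geq1/2$, and that of $\chi\,nv$ is $O(\epsilon u^2)$. After reducing $\epsilon_0$ if necessary, we obtain for all $\ell\geq1$
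\begin{equation}
\mathcal Q\geq\tfrac12Z_\Omega\chi^2+\tfrac14n^2v^2\,.\label{Qbound}
\end{equation}
Every term in (\ref{energy}) is now nonnegative.

In the tortoise coordinate the squared radial speeds are $1$ and $Z_r/Z_t$, which are bounded. Data of compact support in the exterior therefore keep compact support, so the total derivatives we discarded do not contribute. Conservation of $\mathcal E$ bounds each term of (\ref{energy}) for all times. In particular, the norm defined by the kinetic term grows at most linearly. A normalizable mode proportional to $e^{\Omega t}$, with ${\rm Re}\,\Omega>0$, would have a conserved symplectic product with each of these solutions. That product tends to zero as $t\to-\infty$, so the mode must vanish. The same reasoning applies to the odd sector. We have proved our main result.

\medskip
\emph{For $0<\epsilon<\epsilon_0$, the exact black hole (\ref{BH}) is linearly stable. In every multipole and in both parities, the dynamical perturbations have a positive definite conserved energy and there are no exponentially growing modes.}
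\medskip

This does not conflict with Refs.~\cite{MTT2,DT}. The parameter $\epsilon$ multiplies the whole scalar Lagrangian and controls only the backreaction. The field is of order one, and the Galileon term is not a small correction to the kinetic term. In fact $k(\phi)$ is negative near the horizon, and it is the Galileon term that keeps $Z_t$, $Z_r$ and $Z_\Omega$ positive there.

\section{The mass as an integration constant and the thermodynamics}

To discuss thermodynamics we must vary the mass at fixed couplings. We fix $\epsilon<\epsilon_0$ and look for solutions of (\ref{E1}), (\ref{E2}) and (\ref{E4}) with
\begin{equation}
x=r-\frac{3M}{2}\,,\qquad A=1-\frac Mr+O(r^{-2})\,,\qquad\rho=r+O(r^{-1})\,,\qquad\phi=\frac{\phi_1}{r}+O(r^{-2})\,.\label{asym}
\end{equation}
Equation (\ref{E3}) then holds everywhere, because it holds at infinity. The solution (\ref{BH}) has $M=\phi_1=1$. Once $\rho''$ is eliminated, the coefficient of $\phi''$ in (\ref{E4}) is $2AZ_r/(D\phi')^2$. Near (\ref{BH}), the system is therefore singular only at the two ends.

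At the ends we use the Briot-Bouquet theorem~\cite{BB}. Let $\Phi(\tau,\mathbf y)$ be analytic with $\Phi(0,\mathbf y_0)=0$, and suppose that no eigenvalue of $\partial_{\mathbf y}\Phi(0,\mathbf y_0)$ is a positive integer. Then $\tau\,d\mathbf y/d\tau=\Phi$ has a unique analytic solution with $\mathbf y(0)=\mathbf y_0$. Its power series converges locally uniformly in any analytic parameters, so the solution is analytic in them too.

At infinity, take $\tau=u$ and $\mathbf y=(A,\ \phi/u,\ u\rho,\ (u\rho)_u,\ \phi_u)$. Since $V_\phi=O(\phi^5)$, the system has the required form, with $\mathbf y_0=(1,\phi_1,1,0,\phi_1)$ and eigenvalues $-2,-1,0,0,0$. For each $M$ there is thus one free datum, $\phi_1$.

At the horizon, take $\tau=r-r_H$ and $\mathbf y=(A/\tau,\ \phi',\ \rho,\ \rho',\ \phi)$. The condition $\Phi=0$ reads
\begin{equation}
A'=-\frac{2x}{\rho^2}\,,\qquad kA'\phi'-\frac12hA'^2\phi'^2=V_\phi\,.
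\end{equation}
By (\ref{hor}) and (\ref{bounds}), our root $\phi'$ of the second equation is simple. The eigenvalues are $-1,-1,0,0,0$, and there are four free data: $r_H$ and the horizon values of $\rho$, $\rho'$ and $\phi$.

Matching $(A,\rho,\rho',\phi,\phi')$ at $r=2$ gives five analytic equations for these five data, with $M$ as a parameter. To study their Jacobian, consider a static variation $(\delta A,\delta\rho,\delta\phi)$ which is regular at both ends. The radial displacement $\varsigma=-\delta\phi/\phi'$ brings it to unitary gauge, with
\begin{equation}
\zeta=\frac{\delta\rho+\varsigma\rho'}{\rho}\,,\qquad D\psi=\varsigma'-\frac{\delta A+\varsigma A'}{2A}\,.
\end{equation}
We evaluate the constant (\ref{m}) at infinity and at the horizon, and obtain
\begin{equation}
-2m=\delta M=A'(r_H)\,\rho_H\,\delta\rho_H\,,\label{first}
\end{equation}
where $\delta\rho_H$ is the total variation of $\rho_H=\rho(r_H)$.

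A vector in the kernel of the Jacobian has $\delta M=0$, hence $m=0$. Then $\chi=\zeta$ is analytic on $0\leq u\leq u_H$ and solves the static monopole equation $(aZ_r\psi)'=xZ_r\psi+W\chi$. Multiplying by $\chi$ and integrating, we find
\begin{equation}
\int_{r_H}^\infty\left[aZ_r\left(\psi-\frac{\Sigma\chi}{aZ_r}\right)^2+\mathcal N\chi^2\right]dr=\Big[aZ_r\chi\chi'+(xZ_r-\Sigma)\chi^2\Big]_{r_H}^\infty=0\,.
\end{equation}
So $\chi=0$ and $\delta\phi_1=\chi(\infty)=0$. The variation then vanishes identically, and the Jacobian is invertible.

The implicit function theorem gives an analytic family of hairy BHs for $M$ in an interval around $1$. The ratios used in Section {\bf 3} depend continuously on $M$, uniformly up to both ends. Hence (\ref{bounds}), with a smaller $c_1$, and (\ref{Qbound}) persist near $M=1$. Moreover, by (\ref{first}), any monopole perturbation is the sum of a static shift along the family and a perturbation with $m=0$, as anticipated.

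We can now compute the Euclidean action in the manner of Ref.~\cite{Seb}. By the $tt$ field equation, the on-shell Lagrangian is $R^t{}_t-\nabla_\mu(G_3\nabla^\mu\phi)$. Multiplied by $\rho^2$, it equals $\frac12(h\rho^2A^2\phi'^3-\rho^2A')'$. The boundary term~\cite{BT}, with flat space subtracted, is $\sqrt A\,\rho^2(K+\mathcal B)-2\rho\sqrt A$. The terms containing $h$ vanish at both ends. With the period $\beta=1/T_K=4\pi/A'(r_H)$, where $T_K$ is the Killing temperature, we get
\begin{equation}
I_E=-4\pi\beta\left[\frac12\rho_H^2A'(r_H)+\lim_{r\to\infty}\left(2A\rho\rho'-2\rho\sqrt A\right)\right]=4\pi M\beta-8\pi^2\rho_H^2\,.
\end{equation}
Equation (\ref{first}) gives $dI_E=4\pi M\,d\beta$ along the family. Therefore
\begin{equation}
E=4\pi M\,,\qquad S=\beta E-I_E=8\pi^2\rho_H^2\,,\qquad dE=T_K\,dS\,.
\end{equation}

\emph{The model (\ref{couplings}) thus has a one-parameter family of linearly stable hairy black holes through (\ref{BH}). Its integration constant gives the energy, and the entropy obeys the Area law.}

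\section{Other SSS solutions}

We now ask which metrics can carry stable hair in the general theory (\ref{action}). Take a solution which is smooth up to a nondegenerate horizon and has the asymptotic form (\ref{asym}). Assume that $\rho'$, $D$, $Z_t$ and $Z_r$ are finite and positive for $r\geq r_H$, and that $Z_t$, $Z_r$ and $b$ are $O(r^{-2})$.

For $\ell=0$ and $\chi=\varphi/\sqrt w$, the potential energy is $\int(A^2Z_r\varphi'^2+W\varphi^2/w)\,dr$. Let $\varphi$ equal $1$ except for linear cutoffs on $\delta<r-r_H<2\delta$ and on $1/\delta<r<2/\delta$. As $\delta\to0$ the gradient term tends to zero, and the energy tends to $\mathcal J=\int(W/w)\,dr$. From (\ref{E1}) and (\ref{Z}),
\begin{equation}
\frac Ww=-\frac{x^2}{\rho^4}-\left[\frac{(D-x)A}{\rho^2}+\frac{x^2D}{\rho^4}\right]'.
\end{equation}
This identity holds for any function $D$, if $b$ and $Z_t$ are defined from it as in (\ref{Z}). So $\mathcal J$ depends on $D$ only through its horizon value $\rho/\rho'$, and we may compute it with $D=\rho/\rho'$ everywhere. Radial stability therefore requires
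\begin{equation}
\mathcal J=\int_{r_H}^\infty\left(\frac{A}{\rho^2}+\frac{x^2}{\rho^4}\right)\frac{\rho\rho''}{\rho'^2}\,dr\ \geq\ 0\,.\label{J}
\end{equation}
The couplings have dropped out. The sum of the energy density and the radial pressure is $-2A\rho''/\rho$. Hence \emph{stable hair on a non-Schwarzschild metric must violate the null energy condition}, and by enough to satisfy (\ref{J}).

This threshold is sharp in an infinite-dimensional family of exact solutions. Let $z_t(u)$ and $p(u)=O(u^3)$ be any polynomials such that
\begin{equation}
z_t>0\,,\qquad z_\Omega=z_t-(2-3u)p>0\qquad\text{on}\quad[0,1]\,.\label{adm}
\end{equation}
Keep the form (\ref{BH}), but take $q(0)=0$, $q_u=2\int_0^uz_t\,du+2ufp$ and $h=2\epsilon\,p(\phi)/\phi^3$. Determine $k$ and $V$ from (\ref{E2}) and (\ref{E3}). Section {\bf 3} is the case $p=360u^6$. Finally, add to $P$ the term
\begin{equation}
-\epsilon\mu\left[X+\tfrac12\phi^4\mathcal A(\phi)\right]^2.
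\end{equation}
It vanishes quadratically on the solution, and among the functions (\ref{Z}) it changes only $Z_r$. With $\gamma$ defined by the first equality in (\ref{gamma}), we find
\begin{equation}
z_r=z_t+2f(up_u-p)+\mu fu^4\,,\qquad\lim_{\epsilon\to0}\frac{\mathcal J}{\epsilon}=\mathcal J_1:=\int_0^1u^2\left[(2-3u)^2fp-\gamma\right]du\,.
\end{equation}
For large $\mu$ we have $z_r>0$ on $[0,1]$.

Suppose that $\mathcal J_1>0$. For a large integer $i$ there is $c_2>0$ such that the positive polynomial
\[
\varpi=2z_t(0)f^i+\tfrac14z_t(1)u^i+c_2uf
\]
satisfies $\int_0^1u^2\varpi\,du=\mathcal J_1$. Replace the bracket in (\ref{Y}) by $\gamma+\varpi-(2-3u)^2fp$. Then $Y(1)=0$, $\sigma(0)=\frac43z_t(0)$ and $\sigma(1)=-\frac12z_t(1)$. We may again use (\ref{Sigma}), and (\ref{N0}) becomes
\begin{equation}
\frac{\mathcal N}{\epsilon u^2}=\frac1f\left(\varpi-\frac{\sigma^2}{z_r}\right).
\end{equation}
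This function is continuous on $[0,1]$ and nondecreasing in $\mu$. At $u=0$ it equals $\frac29z_t(0)$. As $\mu\to\infty$, it tends to $\varpi/f>0$ for $0<u<1$ and grows like $\mu/4$ at $u=1$. By compactness it is positive on the whole interval for some finite $\mu$. The rest of Section {\bf 3} applies unchanged.

\medskip
\emph{If $\mathcal J_1>0$, the solution is linearly stable in all multipoles for large $\mu$ and small $\epsilon$. If $\mathcal J_1<0$, it is unstable for small $\epsilon$, whatever the value of $\mu$.}
\medskip

All these solutions have $M=1$. The condition $\mathcal A(u_H)=0$ gives
\begin{equation}
\rho_H=1-\frac\epsilon2\int_0^1q_u\,(1-4u^2f)\,du+O(\epsilon^2)\,.
\end{equation}
The BH of Section {\bf 3} has $q_u\geq0$, so its area is smaller than the Schwarzschild one. The opposite can also happen. Take $z_t=1$ and
\[
p=c\,u^3(3u-2)\left[\alpha_1(uf)^i+\alpha_2u^i\right],\qquad c,\alpha_1,\alpha_2>0\,,
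\]
so that (\ref{adm}) holds for every $c$. Normalize the measures $\alpha_1u^4f(uf)^idu$ and $\alpha_2u^{4+i}f\,du$ to the masses $8$ and $1$, and call their sum $d\lambda$. As $i\to\infty$ they concentrate at $u=1/2$ and $u=1$. The coefficients of $c$ in $\mathcal J_1$ and in $(\rho_H-1)/\epsilon$ are, respectively,
\begin{equation}
\int u(3u-2)^3d\lambda\ \to\ \frac12\,,\qquad\int(2-3u)(1-4u^2f)\,d\lambda\ \to\ 1\,.
\end{equation}
For large $i$ and then large $c$, both $\mathcal J_1$ and the first-order change of $\rho_H$ are positive. Hence \emph{there are linearly stable exact hairy black holes with a larger area than the Schwarzschild black hole of the same mass}, which also solves the same model with $\phi=0$.

\section{Conclusions}

The exact BH of Refs.~\cite{BCL,Seb} has a consistent first law, but it is unstable and its scalar field is singular on the horizon. We have given an exact, asymptotically flat Horndeski BH with a regular field and an analytic Lagrangian, and we have proved its linear stability in all multipoles. It belongs to a stable family whose integration constant gives the energy. No coupling to the curvature is involved, so the special role of the Gauss-Bonnet term at small coupling~\cite{MTT2,DT} does not extend to other branches. Within kinetic gravity braiding, what stable hair requires is the averaged violation (\ref{J}) of the null energy condition.

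The result has limits. The couplings were reconstructed from the solution, and in a given model we know the closed form only at one mass. The solution is exact for every $\epsilon$, but stability is proved below a value $\epsilon_0$ which we have not estimated. Scalar waves are superluminal in part of the exterior, although their speed is bounded and they see the same horizon as light. Nonlinear stability, rotation and formation by collapse remain open.

\end{document}
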